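\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[The $p$-converse at a split multiplicative prime]{A short proof of the $p$-converse of the Kolyvagin-Gross-Zagier theorem at a split multiplicative prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
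We give a short proof of Venerucci's rank-one $p$-converse theorem for an elliptic curve $A/\Q$ with split multiplicative reduction at an odd prime $p$, under its original hypotheses. The theorems of Skinner-Urban and Bertolini-Darmon remain the two deep inputs. We link them by a counting argument in Galois cohomology over $\Q$, which needs no Selmer complexes, height pairings or Beilinson-Kato classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $A/\Q$ be an elliptic curve of conductor $N_A$. If $L(A/\Q,s)$ has a simple zero at $s=1$, then $A(\Q)$ has rank one and $\sha(A/\Q)$ is finite, by Gross-Zagier \cite{GZ} and Kolyvagin \cite{Ko}. A \emph{$p$-converse} to this theorem recovers the simple zero from the rank and from the finiteness of the $p$-primary part $\sha(A/\Q)_{p^\infty}$. Venerucci \cite{V1} proved such a converse when $p$ is a prime of split multiplicative reduction. This note gives a simpler proof of his theorem.

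\subsection*{The main result}
Write $j_A$ for the $j$-invariant of $A$.

\begin{mainA}[Venerucci]
Let $p$ be an odd prime at which $A$ has split multiplicative reduction. Suppose that:
\begin{itemize}
\item[1.] the $G_\Q$-module $A[p]$ is irreducible;
\item[2.] $p\nmid\ord_q(j_A)$ for some prime $q\neq p$ with $q\Vert N_A$;
\item[3.] $A(\Q)$ has rank one and $\sha(A/\Q)_{p^\infty}$ is finite.
\end{itemize}
Then $\ord_{s=1}L(A/\Q,s)=1$.
\end{mainA}

As in \cite{V1}, the theorem of Gross-Zagier and Kolyvagin turns this into an equivalence.

\begin{mainB}
Let $A$ and $p$ be as above, and suppose that hypotheses $1$ and $2$ hold. Then hypothesis $3$ holds if and only if $\ord_{s=1}L(A/\Q,s)=1$, and in that case $\sha(A/\Q)$ is finite.
\end{mainB}

\subsection*{Outline of the proof}
Let $(f_k)$ be the Hida family through the newform of $A$, and let $L_p(k,s)$ be its Mazur-Kitagawa $p$-adic $L$-function. We keep Venerucci's goal, which is to bound the order of vanishing of $L_p(k,k/2)$ at $k=2$. He reaches it by determining the structure of a Selmer module over the whole family. We estimate instead the \emph{values} of this function at a sequence of weights $k_n>2$, with $|k_n-2|_p$ a constant multiple of $p^{-n}$.

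\subsubsection*{Step I: the main conjecture in weight $k_n$}
The newform $f_{k_n}$ has level prime to $p$, so the one-variable main conjecture over $\Q$ is known for it \cite{SU}. This bounds its central $p$-adic $L$-value from below by $1/\#\Sel_n$, where $\Sel_n$ is a Selmer group over $\Q$.

\subsubsection*{Step II: the formula of Bertolini-Darmon}
By \cite{BD}, Theorem A follows if $A$ has root number $-1$ and $L_p(k,k/2)$ vanishes to order at most two at $k=2$.

\subsubsection*{Step III: counting Selmer classes}
This is the heart of the proof. Cup product with one local class at $p$ defines a homomorphism $\theta:\Sel_n\to\Q_p/\Z_p$. The local condition at $p$ forces its image to have order $O(p^{2n})$. Its kernel has bounded order, as one sees by reducing modulo $p^n$ and evaluating the cup product on a point of infinite order in $A(\Q)$. Hence $\#\Sel_n=O(p^{2n})$.

\subsubsection*{Step IV: conclusion}
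Steps I and III give a constant $c>0$ with
\[
|L_p(k_n,k_n/2)|_p\geq c\,|k_n-2|_p^2\qquad\text{for all large }n.
\]
This one inequality yields both conditions of Step II.

\subsection*{Recent related results}
The closest work is \cite{V1}. The proof there chooses an auxiliary imaginary quadratic field, using the parity theorem, a non-vanishing theorem for quadratic twists and Kolyvagin's theorem. It specialises a three-variable divisibility over that field. It then computes a Selmer module by means of Nekov\'a\v{r}'s Selmer complexes, his generalised Cassels-Tate pairing, and an exceptional zero formula for that pairing. None of these steps occurs below. We do not simplify the proofs of the two theorems quoted from \cite{SU} and \cite{BD}. Both use quadratic fields internally, and the form of the first that we quote incorporates Kato's divisibility \cite{Ka}.

Kim \cite{Kim} gives a brief deduction of converse theorems from two statements about $A$: Perrin-Riou's conjecture on Beilinson-Kato classes, and Kato's main conjecture. At a split multiplicative prime, both lie downstream of our inputs. Perrin-Riou's conjecture is derived in \cite{V2}, for $p>3$, from \cite{BD} together with Selmer complexes and a two-variable reciprocity law (see \cite{BDV} for all odd semistable primes). The cyclotomic main conjecture for $A$ is derived in \cite{Sk1} from the one for the forms $f_k$. Our argument bypasses both derivations.

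Skinner-Zhang \cite{SZ} and Castella \cite{Ca} weaken hypothesis 3 to Selmer corank one, for $p\geq5$ and under further local conditions. Bansal-Jha-Pal-Venkat \cite{BJPV} remove hypothesis 2 for $p>5$. OpenAI \cite{OA} has announced the converse for every curve and every prime, by a much longer argument using theta lifts to unitary groups; see the notes of Burungale-Tian \cite{BT}. We use none of these results.

Several ideas below are borrowed. Approximating $A$ by forms of higher weight and level prime to $p$, with a Fitting ideal argument, is the method of Skinner \cite{Sk1}. Lemma \ref{global} is a standard duality argument (compare \cite{Sk2}). Lemma \ref{local} is a version modulo powers of $p$ of the Greenberg-Stevens computation of the derivative of $a_p(k)$ \cite{GS}. The evaluation of $\theta$ in Lemma \ref{kernel} plays the part of the exceptional zero formula for the weight pairing in \cite{V1}.

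\section{Hida theory}\label{hida}

From now on $A$ and $p$ satisfy the hypotheses of Theorem A. Write $N_A=Np$, let $f$ be the newform of $A$, and fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. We denote by $\chi$ the $p$-adic cyclotomic character and by $I_\ell$ an inertia group at $\ell$, and we normalise $|p|_p=1/p$.

\subsection{The family through $f$}
Tate's uniformisation $A(\overline\Q_p)\cong\overline\Q_p^\times/q_A^\Z$ gives exact sequences of $G_{\Q_p}$-modules
\[
0\to\mu_{p^n}\to A[p^n]\to\Z/p^n\to0.
\]
As $p$ is odd, $A[p]$ is therefore $p$-distinguished. It is also absolutely irreducible, being odd and irreducible. In this situation Hida theory provides the following (\cite{Hi}, \cite{Wi}; see \cite[Section 2]{EPW} for an account covering all odd $p$).

There are a finite local $\Z_p[[1+p\Z_p]]$-algebra $\I$, a series $\mathbf f\in\I[[q]]$, a disc $U\subset\Z_p$ about $2$, and continuous $\Z_p$-algebra maps $\phi_k:\I\to\Z_p$ for $k\in U$. For each $x\in\I$ the function $k\mapsto\phi_k(x)$ is analytic, and $\phi_k([a])=a^{k-2}$ for $a\in1+p\Z_p$. (The values lie in $\Z_p$ because $f$ has rational coefficients and the family is \'etale over weight space at $f$.) We have $\phi_2(\mathbf f)=f=:f_2$. For an integer $k>2$ in $U$ with $k\equiv2\pmod{p-1}$, the series $\phi_k(\mathbf f)$ is the ordinary $p$-stabilisation of a newform $f_k\in S_k(\Gamma_0(N))$.

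There is also a free $\I$-module $T_{\mathbf f}$ of rank two with a continuous action of $G_S$. As a $G_{\Q_p}$-module, it is an extension of an unramified module $T_{\mathbf f}^-$ by a module $T_{\mathbf f}^+$, both free of rank one. For $k$ as above, $T(f_k):=T_{\mathbf f}\otimes_{\I,\phi_k}\Z_p$ is a lattice in the Galois representation of $f_k$. It has determinant $\chi^{k-1}$, and an arithmetic Frobenius at $\ell\nmid Np$ has trace $a_\ell(f_k)$. For $k=2$ we obtain the Tate module of $A$ with Tate's filtration.

\subsection{The representations $T_n$}
Fix an integer $r\geq0$ such that $2+p^r\Z_p\subset U$ and, for every $n\geq1$,
\[
k\equiv2\pmod{p^{n+r}}\ \Longrightarrow\ \phi_k\equiv\phi_2\pmod{p^n}.
\]
Any large $r$ will do. Indeed, the congruence is clear on $\Z_p[[1+p\Z_p]]$, and by analyticity it holds on a finite set of module generators of $\I$. For $n\geq1$ put
\[
m_n:=(p-1)p^{n+r},\quad k_n:=2+2m_n,\quad T_n:=T(f_{k_n})\otimes\chi^{-m_n},\quad W_n:=T_n\otimes\Q_p/\Z_p.
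\]
Define $T_n^\pm$ and $W_n^\pm$ in the same way from $T_{\mathbf f}^\pm$. Since $\chi^{m_n}\equiv1\pmod{p^n}$, the following properties hold.
\begin{itemize}
\item[(T1)] $\det T_n=\chi$.
\item[(T2)] $G_{\Q_p}$ acts on $T_n^-$ by a character $\psi_n$ and on $T_n^+$ by $\chi\psi_n^{-1}$. On $I_p$ we have $\psi_n=\chi^{-m_n}$, so that $\psi_n(I_p)=1+p^{n+r+1}\Z_p$.
\item[(T3)] There is a $G_S$-isomorphism $T_n/p^n\cong A[p^n]$ taking $T_n^+/p^n$ onto $\mu_{p^n}$. In particular $\psi_n\equiv1\pmod{p^n}$.
\end{itemize}
The Selmer group that we shall count is
\[
\Sel_n:=\ker\big(H^1(G_S,W_n)\longrightarrow H^1(I_p,W_n^-)\big).
\]

\section{The theorem of Skinner-Urban}

\subsection{The cyclotomic main conjecture}
Let $G_\infty$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, with topological generator $\gamma$, and let $\kappa:G_\infty\cong1+p\Z_p$ be induced by $\chi$. Put $\Lambda:=\Z_p[[G_\infty]]$. For $F\in\Lambda[1/p]$ and $s\in\Z_p$, write $F(s):=\kappa^{s-1}(F)$. Let $\Lambda^*$ be the Pontrjagin dual of $\Lambda$, with $(a\varphi)(x)=\varphi(ax)$ for $a\in\Lambda$. We let $G_S$ act on $\Lambda^*$ through the inverse of the tautological character $G_S\to\Lambda^\times$.

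Let $g\in S_k(\Gamma_0(N))$ be a $p$-ordinary newform with coefficients in $\Z_p$; recall that $p\nmid N$. Let $T(g)$ be a lattice in its Galois representation, normalised as in Section \ref{hida}, with unramified rank-one quotient $T(g)^-$ at $p$. Set $M:=T(g)\otimes\Lambda^*$, $M^-:=T(g)^-\otimes\Lambda^*$ and
\[
\Sel_\infty(g):=\ker\Big(H^1(G_S,M)\longrightarrow H^1(I_p,M^-)\times\prod_{\ell\mid N}H^1(I_\ell,M)\Big).
\]
Its Pontrjagin dual $X(g)$ is a finitely generated $\Lambda$-module. Let $\mathcal L_g\in\Lambda[1/p]$ be the cyclotomic $p$-adic $L$-function of $g$ \cite{MTT}. It is normalised so that $\mathcal L_g(j)$ interpolates $L(g,j)$ for $0<j<k$ with $j\equiv1\pmod{p-1}$. The choice of period will not matter.

The next result is \cite[Theorem 1]{SU}, the torsion assertion being due to Kato \cite[Theorem 17.4]{Ka}. We follow the conventions of \cite[Theorem A and Section 2.3]{Sk1}.

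\begin{theo}[Kato, Skinner-Urban]\label{su}
Suppose that $k\equiv2\pmod{p-1}$, and that $T(g)/p$ is irreducible and ramified at some prime $q\Vert N$. Then $X(g)$ is $\Lambda$-torsion, and its characteristic ideal and $\mathcal L_g$ generate the same ideal of $\Lambda[1/p]$.
\end{theo}

\subsection{Restricting to the central critical point}

\begin{cor}\label{central}
Suppose that $\Sel_n$ is finite. Then some non-zero scalar multiple $F_n$ of $\mathcal L_{f_{k_n}}$ lies in $\Lambda$ and satisfies $|F_n(k_n/2)|_p\geq1/\#\Sel_n$.
\end{cor}

\begin{proof}
By Tate's uniformisation at $q$, hypothesis 2 says that $A[p]$ is ramified at $q$. By (T3), Theorem \ref{su} then applies to $g=f_{k_n}$. The units of $\Lambda[1/p]$ are $p^\Z\Lambda^\times$, so the characteristic ideal of $X:=X(g)$ is generated by a scalar multiple $F_n\in\Lambda$ of $\mathcal L_g$.

The kernel of $F\mapsto F(k_n/2)$ on $\Lambda$ is generated by $\varpi:=\gamma-\kappa(\gamma)^{m_n}$. Multiplication by $\varpi$ is surjective on $M$ and $M^-$. Its kernels are $W_n$ and $W_n^-$, because $p-1$ divides $m_n$. Hence $H^1(G_S,W_n)$ maps onto $H^1(G_S,M)[\varpi]$, and
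\[
\ker\big(H^1(I_p,W_n^-)\to H^1(I_p,M^-)\big)\cong(M^-)^{I_p}/\varpi.
\]
This kernel is zero, since $\varpi$ acts on $(M^-)^{I_p}\cong\Lambda^*[\gamma-1]\cong\Q_p/\Z_p$ by the non-zero scalar $1-\kappa(\gamma)^{m_n}$. So every class in $\Sel_\infty(g)[\varpi]$ comes from $\Sel_n$, and dually $\#(X/\varpi X)\leq\#\Sel_n$.

The Fitting ideal of $X$ is contained in its characteristic ideal $(F_n)$, and Fitting ideals commute with base change. Thus $F_n(k_n/2)$ divides $\#(X/\varpi X)$ in $\Z_p$.
\end{proof}

\section{The exceptional zero formula of Bertolini-Darmon}

Let $L_p(k,s)$ be the Mazur-Kitagawa $p$-adic $L$-function of $\mathbf f$ (\cite{Kit}, \cite{GS}; see \cite[Section 1]{BD} and \cite[Section 3.4]{EPW}). It is analytic on $U\times\Z_p$, provided $U$ was chosen small enough. Let $\sign(A/\Q)$ be the root number of $A$, and let $\langle N\rangle$ be the projection of $N$ to $1+p\Z_p$. We need three standard facts, in which $k$ is $2$ or one of the $k_n$.
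\begin{itemize}
\item[(L1)] \emph{Interpolation.} $L_p(k,s)=\lambda_k\,\mathcal L_{f_k}(s)$ for a scalar $\lambda_k$ independent of $s$. Here $\lambda_2\neq0$, and $\mathcal L_{f_2}$ is the cyclotomic $p$-adic $L$-function of $A$.
\item[(L2)] \emph{Functional equation.} There are signs $w_k=\pm1$ such that
\[
L_p(k,s)=w_k\,\langle N\rangle^{k/2-s}L_p(k,k-s),
\]
and $w_2=-\sign(A/\Q)$ because the reduction at $p$ is split multiplicative. By (L1), this is the functional equation of $\mathcal L_{f_k}$ \cite[Chapter I, \S\S17--18]{MTT}.
\item[(L3)] \emph{Non-vanishing.} The function $s\mapsto L_p(2,s)$ is not identically zero. Indeed, by Rohrlich's theorem only finitely many twists of $L(A/\Q,s)$ by characters of $p$-power conductor vanish at $s=1$ (\cite{Ro}; see \cite[Theorem 13.5]{Ka}).
\end{itemize}

The following is \cite[Theorem 5.4]{BD} for the trivial character. It requires a second prime exactly dividing $N_A$, which hypothesis 2 supplies.

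\begin{theo}[Bertolini-Darmon]\label{bd}
Suppose that $\sign(A/\Q)=-1$. Then $\ord_{k=2}L_p(k,k/2)\geq2$. The second derivative of $L_p(k,k/2)$ at $k=2$ is a non-zero multiple of $\log_A^2(\mathbf P)$, where $\log_A$ is the formal group logarithm at $p$ and $\mathbf P\in A(\Q)\otimes\Q$ is a point that is non-zero exactly when $L'(A/\Q,1)\neq0$.
\end{theo}

\section{Bounding the Selmer groups via local duality}

In this section we prove the following estimate, using only (T1)--(T3), the vanishing of $A(\Q)[p]$, and hypothesis 3. For the duality theorems of Tate, see \cite[Chapter I]{Mi}.

\begin{theo}\label{bound}
There is a constant $C$ such that $\#\Sel_n\leq Cp^{2n}$ for all large $n$.
\end{theo}

Fix a point $P\in A(\Q)$ of infinite order. After replacing it by a multiple, we may assume that it corresponds under Tate's uniformisation to some $u\in1+p\Z_p$. Then $u\neq1$, so $t:=\ord_p(u-1)$ is finite.

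\subsection{The global input}

\begin{lemma}\label{global}
There is a constant $C_0$ such that $\#H^1(G_S,A[p^n])\leq C_0p^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $V$ be the rational $p$-adic Tate module of $A$, and let $c\in H^1(G_S,V)$. We have $H^1(\Q_\ell,V)=0$ for $\ell\neq p$. By the global reciprocity law, $\res_p(c)$ is therefore orthogonal to the Kummer class of $P$ under the local Tate pairing. That class spans the line $A(\Q_p)\widehat\otimes\Q_p\subset H^1(\Q_p,V)$, which is its own orthogonal complement. So $c$ is a Selmer class.

By hypothesis 3, it follows that $H^1(G_S,V)$ has dimension one. Hence $H^1(G_S,A[p^\infty])$ is the sum of $\Q_p/\Z_p$ and a finite group. Its $p^n$-torsion is $H^1(G_S,A[p^n])$, because $A(\Q)[p]=0$.
\end{proof}

\subsection{A local class}
Fix $n$ and write $\psi=\psi_n$. Let $e$ be the largest integer such that $\psi\equiv1\pmod{p^e}$. By (T2) and (T3),
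\begin{equation}\label{e}
n\leq e\leq n+r+1.
\end{equation}
Choose a basis $v_+,v_-$ of $T_n$ with $v_+\in T_n^+$, and use it to identify $T_n^+=\Z_p(\chi\psi^{-1})$ and $T_n^-=\Z_p(\psi)$. The function
\[
\eta:=(\psi-1)/p^e:\ G_{\Q_p}\longrightarrow T_n^-
\]
is a $1$-cocycle, and $p^e\eta$ is a coboundary.

\begin{lemma}\label{local}
The class of $\eta$ is the image of a class $y\in H^1(\Q_p,T_n)$.
\end{lemma}

\begin{proof}
For $\sigma\in G_{\Q_p}$ write $\sigma v_-=b(\sigma)v_++\psi(\sigma)v_-$. The obstruction to lifting $\eta$ is the class in $H^2(\Q_p,T_n^+)$ of the coboundary of the cochain $\eta v_-$, that is, of
\[
(\sigma,\tau)\longmapsto b(\sigma)\eta(\tau).
\]
By local duality, $H^2(\Q_p,T_n^+)$ is dual to $H^0(\Q_p,W_n^-)\cong\Z/p^e$. It is thus killed by $p^e$, and so injects into $H^2(\Q_p,T_n^+/p^e)=H^2(\Q_p,\mu_{p^e})$. Modulo $p^e$, the functions $b$ and $\eta$ define classes $\bar b\in H^1(\Q_p,\mu_{p^e})$ and $\bar\eta\in H^1(\Q_p,\Z/p^e)$. We have to show that $\bar b\cup\bar\eta=0$.

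The group law gives $b(\sigma\tau)=\chi\psi^{-1}(\sigma)b(\tau)+b(\sigma)\psi(\tau)$. Substituting $\psi^{\pm1}\equiv1\pm p^e\eta\pmod{p^{2e}}$, we find
\[
\chi(\sigma)b(\tau)-b(\sigma\tau)+b(\sigma)\equiv p^e\big(\eta(\sigma)\chi(\sigma)b(\tau)-b(\sigma)\eta(\tau)\big)\pmod{p^{2e}}.
\]
This says that the connecting map of $0\to\mu_{p^e}\to\mu_{p^{2e}}\to\mu_{p^e}\to0$ sends $\bar b$ to
\[
\bar\eta\cup\bar b-\bar b\cup\bar\eta=-2\,\bar b\cup\bar\eta.
\]
That connecting map is zero, since $H^1(\Q_p,\mu_{p^{2e}})\to H^1(\Q_p,\mu_{p^e})$ is surjective by Kummer theory. As $p$ is odd, $\bar b\cup\bar\eta=0$.
\end{proof}

\subsection{Pairing with the local class}
By (T1), the determinant gives a perfect Galois-equivariant pairing $T_n\times W_n\to\mu_{p^\infty}$, under which $T_n^+$ and $W_n^+$ are exact annihilators of each other. Fix $y$ as in Lemma \ref{local}, and define
\[
\theta:H^1(G_S,W_n)\longrightarrow\Q_p/\Z_p,\qquad\theta(c):=\mathrm{inv}_p\big(y\cup\res_p(c)\big).
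\]

\begin{lemma}\label{image}
$\#\theta(\Sel_n)\leq p^{2(n+r+1)}$.
\end{lemma}

\begin{proof}
Put $d:=p^{n+r+1}$ and let $c\in\Sel_n$. By inflation-restriction, the image of $c$ in $H^1(\Q_p,W_n^-)$ lies in $H^1(G_{\Q_p}/I_p,(W_n^-)^{I_p})$. This group is killed by $d$, by (T2). So $d\cdot\res_p(c)$ comes from $H^1(\Q_p,W_n^+)$. Likewise $d\cdot y$ comes from $H^1(\Q_p,T_n^+)$, because $d\cdot\eta$ is a coboundary by (\ref{e}). Since $T_n^+$ annihilates $W_n^+$, we get $d^2\theta(c)=0$. Finally, $\Q_p/\Z_p$ has exactly $d^2$ elements killed by $d^2$.
\end{proof}

\begin{lemma}\label{kernel}
If $p^n>C_0p^{r+t}$, then $\#\ker\theta\leq C_0p^{r+t}$.
\end{lemma}

\begin{proof}
By (T3) we may identify $W_n[p^n]$ with $A[p^n]$ and $W_n^+[p^n]$ with $\mu_{p^n}$. As $A(\Q)[p]=0$, this gives
\[
H^1(G_S,W_n)[p^n]=H^1(G_S,A[p^n]).
\]
We evaluate $\theta$ on the Kummer class $c_P$ of $P$ in this group. By Tate's uniformisation, $\res_p(c_P)$ is the image of the Kummer class of $u$ in $H^1(\Q_p,\mu_{p^n})$. The pairing of $T_n$ with $W_n^+[p^n]$ factors through a perfect pairing of $T_n^-/p^n=\Z/p^n$ with $\mu_{p^n}$. The image of $y$ in $H^1(\Q_p,\Z/p^n)$ is the homomorphism $\eta\bmod p^n$. By local class field theory, $\theta(c_P)$ therefore has the same order as
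\[
\eta(\mathrm{rec}(u))\in\Z/p^n,
\]
where $\mathrm{rec}:\Q_p^\times\to G_{\Q_p}^{\mathrm{ab}}$ is the reciprocity map.

Now $\mathrm{rec}(u)$ lies in the image of $I_p$, and $\chi(\mathrm{rec}(u))=u^{\pm1}$, the sign depending on the normalisation of $\mathrm{rec}$. By (T2) and (\ref{e}),
\[
\ord_p\,\eta(\mathrm{rec}(u))=\ord_p(u^{m_n}-1)-e=t+n+r-e\leq r+t.
\]
So $\theta(c_P)$ has order at least $p^{n-r-t}$, and Lemma \ref{global} gives
\[
\#(\ker\theta)[p^n]\leq C_0p^n/p^{n-r-t}=C_0p^{r+t}<p^n.
\]
In particular the $p$-primary torsion group $\ker\theta$ has no element of order $p^n$. It is then equal to $(\ker\theta)[p^n]$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}
For all large $n$, Lemmas \ref{image} and \ref{kernel} give
\[
\#\Sel_n\leq\#\ker\theta\cdot\#\theta(\Sel_n)\leq C_0p^{3r+t+2}\cdot p^{2n}.
\]
The constants $C_0$, $r$ and $t$ do not depend on $n$. \qed

\section{Proof of the main result}

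By (L3), we can fix $s_0\in\Z_p$ with $\delta:=|L_p(2,s_0)|_p>0$. Since $k_n\to2$ in $\Z_p$, we have $|L_p(k_n,s_0)|_p=\delta$ for all large $n$. Take $n$ large enough for this and for Theorem \ref{bound}, and let $F_n\in\Lambda$ be as in Corollary \ref{central}.

By (L1), there is a scalar $a_n$ such that $L_p(k_n,s)=a_nF_n(s)$ for all $s$. As $F_n(s_0)\in\Z_p$, evaluation at $s_0$ shows that $|a_n|_p\geq\delta$. Evaluation at $k_n/2$ then gives
\begin{equation}\label{key}
|L_p(k_n,k_n/2)|_p\ \geq\ \frac{\delta}{\#\Sel_n}\ \geq\ \frac{\delta}{Cp^{2n}}\ =\ \frac{\delta p^{2r}}{C}\,|k_n-2|_p^2.
\end{equation}
An analytic function vanishing to order at least three at $k=2$ is $O(|k-2|_p^3)$ there. Hence
\begin{equation}\label{order}
\ord_{k=2}L_p(k,k/2)\leq2.
\end{equation}

Next we find the root number. By (\ref{key}) we have $L_p(k_n,k_n/2)\neq0$, so (L2) forces $w_{k_n}=1$ for all large $n$. Letting $n\to\infty$ in (L2) at $s=s_0$, we obtain
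\[
L_p(2,s_0)=\langle N\rangle^{1-s_0}L_p(2,2-s_0).
\]
The left side is non-zero. Comparison with (L2) for $k=2$ gives $w_2=1$, that is, $\sign(A/\Q)=-1$. In particular $L(A/\Q,1)=0$.

Theorem \ref{bd} now applies. Together with (\ref{order}), it shows that the second derivative of $L_p(k,k/2)$ at $k=2$ is non-zero. So $\mathbf P\neq0$, and therefore $L'(A/\Q,1)\neq0$. This proves Theorem A. Theorem B follows from Theorem A and \cite{GZ}, \cite{Ko}. \qed

\end{document}
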